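# Exact cross section correlations in networks of chaotic cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the autocorrelation function of cross sections, without the diagonal approximation, for quantum maps built from cells with random unitary internal dynamics. The cells may be joined along any directed graph, and the classical dynamics is the corresponding Markov chain. The form factor is an explicit finite sum of nonnegative terms. It is exact for every Hilbert space dimension and every time, with arbitrary local damping and arbitrary local observables. The formula of Eckhardt, Fishman and Varga follows from it, and so does the random matrix formula of Fyodorov and Alhassid. We show that the classical weight of the Lorentzian persists for isolated resonances, and we find how the diagonal approximation fails for non-uniform damping. All results are for broken time reversal symmetry.

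## I. Introduction

The absorption spectra of classically chaotic systems fluctuate irregularly, and there are two theories for their correlations. Random matrix theory treats the internal dynamics as infinitely fast. In that setting Fyodorov and Alhassid [1] found the correlation function for one initial state and any number of decay channels. Semiclassical theory keeps the classical dynamics but is tied to short times. Within the diagonal approximation [2], Agam [3] expressed the result through classical correlation functions. For an observable $A$ and broken time reversal symmetry, Eckhardt, Fishman and Varga [4] obtained

$$
\frac{C(\varepsilon)}{\langle\sigma\rangle^2}\approx\frac1\pi\left[\frac{\alpha}{\bar A^2T_H}\,\frac{\tilde\Gamma}{\tilde\Gamma^2+\tilde\varepsilon^2}+\frac1{2\pi}\,\frac{\tilde\Gamma^2-\tilde\varepsilon^2}{(\tilde\Gamma^2+\tilde\varepsilon^2)^2}\right].\tag{1}
$$

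Here $\bar A$ is the classical mean of $A$, $\alpha$ is the growth rate of the variance of its time integral, and $T_H$ is the Heisenberg time. The width $\tilde\Gamma$ and the energy difference $\tilde\varepsilon$ are measured in level spacings. The derivation needs $\tilde\Gamma\gg1$ and smooth $A$, and it reaches projectors through a model argument.

Later work added off-diagonal orbit pairs order by order [5] and included fast escape routes in a random matrix model [6]. For quantum graphs the two-point function can be written as a supersymmetric integral, which is then treated by saddle points [7]. It can also be written as a combinatorial sum, which has been evaluated for small graphs [8]. For the complete graph with Haar distributed vertex matrices, Maltsev and Osman [9] recently controlled the off-diagonal terms for times below $T_H^{1/4}$. We know of no explicit formula that retains a general classical dynamics and is exact at all times.

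We derive such a formula for networks of chaotic cells, Eq. (14) below. Paths are grouped by their edge occupation numbers, as in [8,10], and the averages are done with Schur functions, as for a single cell in [11]. The underlying algebra is $\mathfrak{gl}(1|1)$, whose graph invariants are related to Alexander determinants [12]. The new step is to reduce the coherent sum over each family of orbits to a free fermion trace, which can be evaluated and averaged on any graph.

Section II contains the exact calculation. Section III separates the classical weights and treats projectors. Section IV extends Eq. (1) to long times, and Section V tests the exact formula on small networks. Section VI has concluding remarks.

## II. Exact correlation functions for networks of cells

Divide phase space into cells $v$. Draw an edge $e$ from $e^-$ to $e^+$ for each piece of the cell $e^-$ that the map carries into $e^+$. Loops and multiple edges are allowed. The edge holds $M_e\ge1$ states spanning a space $\mathcal H_e$, and conservation of volume requires

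$$
N_v=\sum_{e^+=v}M_e=\sum_{e^-=v}M_e .\tag{2}
$$

The quantum map acts on $\bigoplus_e\mathcal H_e$, of dimension $N=T_H$, as $U=\bigoplus_vV_v$. The unitary $V_v$ takes the states entering $v$ to those leaving it. The $V_v$ are independent and Haar distributed, and $\langle\cdot\rangle$ is their average. Classically a particle in $v$ leaves along $e$ with probability $P_e=M_e/N_v$, and the invariant measure is $\pi_e=M_e/N$.

We call an operator *local* if it maps each $\mathcal H_e$ into itself. The open map is $ZU$, with $Z$ a local contraction, and the observable $A$ is local and Hermitian. The cross section and its covariance at quasienergy difference $\varepsilon$ are

$$
\sigma(\phi)=\operatorname{tr}A+2\operatorname{Re}\sum_{n\ge1}e^{in\phi}\operatorname{tr}A(ZU)^n,\qquad
C(\varepsilon)=2\sum_{n\ge1}K_A(n)\cos n\varepsilon ,\tag{3}
$$

with the form factor $K_A(n)=\langle|\operatorname{tr}A(ZU)^n|^2\rangle$. The series are read as distributions if they diverge. It suffices to find $\Phi_n(Z,Z')=\langle\operatorname{tr}(ZU)^n\,\overline{\operatorname{tr}(Z'U)^n}\rangle$ for arbitrary local $Z,Z'$, because

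$$
K_A(n)=n^{-2}\,\partial_t\partial_{t'}\Phi_n(e^{tA}Z,e^{t'A}Z)\big|_{t=t'=0}.\tag{4}
$$

**Families of orbits.** Attach a boson $\mathsf b_k$ and a fermion $\mathsf f_k$ to each basis state. Let $F$ be the fermion number and $\mathcal S(W)$ the second quantization of a linear map $W$. As a power series in $z$,

$$\operatorname{Tr}[(-y)^F\mathcal S(zW)]=\det(1-yzW)/\det(1-zW).$$

Differentiating in $y$ and restricting to $n$ particles gives

$$
\operatorname{tr}W^n=-\partial_y\operatorname{Tr}_n\big[(-y)^F\mathcal S(W)\big]\big|_{y=1}.\tag{5}
$$

For $W=ZU$ we split this trace into sectors with $m_e$ particles on the edge $e$. A sector contributes only if $m$ is a *flow*, meaning that the numbers entering and leaving each cell agree. Call their common value $m_v$, and the contribution of the sector $\mathcal A_m$.

Multiplying $U$ by phases $e^{i\theta_e}$ on the edges preserves the ensemble and multiplies $\mathcal A_m$ by $e^{im\cdot\theta}$. Hence $\mathcal A_m$ is the sum over the periodic orbits that visit each $e$ exactly $m_e$ times, and different flows are uncorrelated. We now fix $m$. Products run over the sets $E_m$ and $V_m$ of occupied edges and cells.

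**One fermion per edge.** For any set of $M$ basis states put $Q=\sum_k\mathsf b_k^\dagger\mathsf f_k$. Then $Q^2=0$, and $QQ^\dagger+Q^\dagger Q$ is the particle number. Both $Q$ and $Q^\dagger$ commute with $GL(M)$. On states with $m\ge1$ particles, $c=Q/\sqrt m$ is therefore a fermionic annihilation operator.

Let $(a|b)$ be the irreducible representation of $GL(M)$ whose Young diagram is a hook with arm $a$, leg $b$ and $a+b+1$ boxes. Its dimension is [13]

$$
d_M(a|b)=\frac{M}{a+b+1}\binom{M+a}{a}\binom{M-1}{b}.\tag{6}
$$

Pieri's rule gives $\mathrm{Sym}^{m-b}\otimes\Lambda^b=(m-b-1|b)\oplus(m-b|b-1)$. By induction on $b$, the part of $\ker c$ with $F=b$ is $(m-b-1|b)$.

Applied to each occupied edge, this writes the sector as $\Lambda(\mathbb C^{E_m})\otimes\mathcal K$. The fermions $c_e$ act on the exterior algebra. The operator $\mathcal S(Z)$ acts on their joint kernel

$$
\mathcal K=\bigoplus_\lambda\rho_\lambda,\qquad \rho_\lambda=\bigotimes_e\lambda_e,\qquad\lambda_e=(a_e|b_e),
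$$

where $a_e+b_e+1=m_e$ and $b_e<M_e$.

**One fermion per cell.** Apply the same construction to all the states entering $v$, or to all those leaving it. The resulting fermions $c(i_v)$ and $c(o_v)$ are the combinations of the $c_e$ given by the unit vectors

$$
i_v=\sum_{e^+=v}\sqrt{m_e/m_v}\,|e\rangle,\qquad o_v=\sum_{e^-=v}\sqrt{m_e/m_v}\,|e\rangle\tag{7}
$$

in $\mathbb R^{E_m}$. Let $I_v$ consist of the vectors that are supported on the edges entering $v$ and are orthogonal to $i_v$. Define $O_v$ likewise with the outgoing edges and $o_v$. The spaces $I=\bigoplus I_v$ and $O=\bigoplus O_v$ have dimension $r=|E_m|-|V_m|$. The sector now factorizes in two ways,

$$
\Lambda(\mathbb C^{V_m})\otimes[\Lambda(I)\otimes\mathcal K]\qquad\text{and}\qquad\Lambda(\mathbb C^{V_m})\otimes[\Lambda(O)\otimes\mathcal K].
$$

The operator $\mathcal S(U)$ intertwines $c(i_v)$ with $c(o_v)$, and also their adjoints. Its diagonal block in the sector therefore has the form $1\otimes S_U$, mapping the first factorization to the second.

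The overlaps between the two factorizations are minors of the orthogonal matrix

$$
\mathcal O=\begin{pmatrix}B&B_{12}\\B_{21}&B_{22}\end{pmatrix},\qquad B_{vu}=i_v\cdot o_u .
$$

Its rows are labeled by the $i_v$ and by orthonormal bases of the $I_v$. Its columns are labeled by the $o_u$ and by orthonormal bases of the $O_u$. For sets $R,R'$ of equally many basis vectors of $I$ and $O$, the trace over the cell fermions is a Schur complement:

$$
\sum_{X\subset V_m}(-1)^{|X|}\det(y\mathcal O)_{X\cup R,\,X\cup R'}=\det(1-yB)\,\det G(y)_{R,R'},\tag{8}
$$

where $G(y)=yB_{22}+y^2B_{21}(1-yB)^{-1}B_{12}$.

The matrix $B$ is similar to the stochastic matrix of the flow, with entries $m_{u\to v}/m_u$. Each connected component of the occupied graph gives it one simple eigenvalue $1$, with left and right eigenvector $(\sqrt{m_v})$ on that component. This vector is orthogonal to the range of $B_{12}$, since $\sum\sqrt{m_v}\,i_v=\sum\sqrt{m_v}\,o_v$. Thus $G(y)$ is regular at $y=1$.

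The map $G=G(1)$ from $O$ to $I$ is orthogonal. Indeed, if $(1-B)x=B_{12}\zeta$, then $\mathcal O(x,\zeta)=(x,G\zeta)$, so that $|G\zeta|=|\zeta|$.

For a disconnected flow $\det(1-yB)$ has a multiple zero at $y=1$, and $\mathcal A_m=0$. For a connected flow the derivative in (5) must act on this determinant, so

$$
\mathcal A_m=D_m\operatorname{Tr}(YS_U),\qquad Y=(-1)^F\Lambda(G)\otimes\mathcal S(Z).\tag{9}
$$

Here $D_m$ is the product of the nonzero eigenvalues of $1-B$. By the matrix-tree theorem [14], it is $n/\prod_vm_v$ times the number of spanning trees directed towards a fixed root, with each edge counted $m_e$ times.

**The average.** The operator $S_U$ is a compression of $\bigotimes_v\mathcal S(V_v)$, acting on the joint kernel of the cell fermions at particle numbers $m_v$. That kernel is the sum of the representations $\bigotimes_v\lambda_v$, where $\lambda_v=(a_v|b_v)$ has $m_v$ boxes and $b_v$ is the fermion number at $v$. They are irreducible and pairwise inequivalent under $\prod_vU(N_v)$. With $Y'$ built from $Z'$, Schur orthogonality gives

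$$
\big\langle\operatorname{Tr}(YS_U)\,\overline{\operatorname{Tr}(Y'S_U)}\big\rangle=\sum_{(b_v)}\frac{\operatorname{Tr}\big(Y_{(b)}Y_{(b)}'^{\dagger}\big)}{\prod_vd_{N_v}(\lambda_v)} .
$$

The block $Y_{(b)}$ maps states with $b_v$ fermions leaving each $v$ to states with $b_v$ fermions entering it.

Let $\nu_m(j,j')$ be the sum of the squares of the minors of $G$ that have $j_v$ rows in $I_v$ and $j_v'$ columns in $O_v$. Let $\mathsf x$ and $\mathsf y$ multiply $I_v$ and $O_v$ by variables $x_v$ and $y_v$. The Cauchy–Binet formula and the orthogonality of $G$ give

$$
\sum_{j,j'}\nu_m(j,j')\prod_vx_v^{j_v}y_v^{j'_v}=\det(1+\mathsf xG\mathsf yG^T),\qquad
\sum_{j,j':\,\sum j_v=J}\nu_m(j,j')=\binom rJ.\tag{10}
$$

Counting the fermions on both sides of a cell requires

$$
b_v=j_v+\sum_{e^+=v}b_e=j'_v+\sum_{e^-=v}b_e .\tag{11}
$$

The numerator above is therefore $\sum_\lambda\nu_m(j,j')\operatorname{tr}\rho_\lambda(ZZ'^\dagger)$, with $j,j'$ fixed by (11).

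**Result.** Let a configuration $\omega$ consist of:

- a connected flow $m$ with $\sum_em_e=n$;
- a hook $\lambda_e$ with $m_e$ boxes and $b_e<M_e$ on each occupied edge;
- integers $0\le j_v\le\dim I_v$ and $0\le j_v'\le\dim O_v$ satisfying (11).

The bound $b_v<\min(m_v,N_v)$ is then automatic. Give $\omega$ the weight

$$
w(\omega)=D_m^2\,\nu_m(j,j')\,\frac{\prod_ed_{M_e}(\lambda_e)}{\prod_vd_{N_v}(\lambda_v)}\ \ge0 .\tag{12}
$$

Write $\overline{\operatorname{tr}}$ for the trace divided by the dimension, and $\hat A=\partial_t\rho_\lambda(e^{tA})|_{t=0}$. We have proved that, *for every network, every $n\ge1$ and all local operators,*

$$
\Phi_n(Z,Z')=\sum_\omega w(\omega)\,\overline{\operatorname{tr}}\,\rho_\lambda(ZZ'^\dagger),\tag{13}
$$

$$
\boxed{\,K_A(n)=\frac1{n^2}\sum_\omega w(\omega)\,\overline{\operatorname{tr}}\big[\hat A\,\rho_\lambda(ZZ^\dagger)\,\hat A\big].}\tag{14}
$$

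The characters are elementary. The trace of $X$ in $(a|b)$ is the coefficient of $u^av^b$ in $[\det(1+vX)/\det(1-uX)-1]/(u+v)$ [13]. For a given graph the number of terms grows only as a power of $n$, and no terms cancel.

Since $\rho_\lambda(X)$ is a restriction of a tensor power of $X$, it is monotone in $X\ge0$. Thus *decreasing $ZZ^\dagger$ cannot increase $K_A(n)$ at any time.*

## III. Classical weights and the limit of projection operators

Let the damping be a number on each edge, $Z_e=e^{-\Gamma_e/2}$. Put $\bar A_e=\operatorname{tr}A_e/M_e$ and $s_e^2=\operatorname{tr}A_e^2/M_e-\bar A_e^2$.

The traceless part of $A_e$ has zero mean in $\lambda_e$. Its mean square is $M_es_e^2/(M_e^2-1)$ times the quadratic Casimir of $SU(M_e)$, which for a hook is $m_e(M_e+a_e-b_e-m_e/M_e)$. So (14) becomes

$$
K_A(n)=\frac1{n^2}\sum_\omega w(\omega)\,e^{-\sum_em_e\Gamma_e}\Big[\Big(\sum_em_e\bar A_e\Big)^2+\sum_em_e\kappa_es_e^2\Big],\tag{15}
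$$

$$
\kappa_e=\frac{M_e(M_e+a_e-b_e)-m_e}{M_e^2-1}.
$$

Edges with $M_e=1$ are omitted from the last sum. The first term in the bracket is the squared sum of the observable along the orbit, as in [4]. The second accounts exactly for structure of $A$ below the scale of the cells.

The classical closed paths with flow $m$ have total probability [14]

$$
p_m=D_m\,\frac{\prod_vm_v!}{\prod_em_e!}\prod_eP_e^{m_e}.\tag{16}
$$

The dimension (6) of a hook with $m$ boxes can be written as $\frac{M^m}{m!}\binom{m-1}b\Theta_M(a|b)$, with $\Theta_M(a|b)=\prod_{k=-b}^a(1+k/M)$. Hence

$$
w=n\,p_m\,q_m\,\Theta,\qquad
q_m=\frac{D_m\nu_m(j,j')}n\,\frac{\prod_e\binom{m_e-1}{b_e}}{\prod_v\binom{m_v-1}{b_v}},\qquad
\Theta=\frac{\prod_e\Theta_{M_e}(\lambda_e)}{\prod_v\Theta_{N_v}(\lambda_v)}.\tag{17}
$$

Here we allow all $b_e<m_e$, and set $\Theta=0$ if some $b_e\ge M_e$.

The factor $q_m$ does not depend on the $M_e$, and it is a probability distribution on the configurations with flow $m$. To see this, scale all $M_e$ to infinity, so that $\Theta\to1$. The terms of $\mathcal A_m$ are cyclic sequences of $n$ basis states. Two of them are correlated only if one is a rearrangement of the other, and their correlation is $O(N^{-n})$. Only $O(N^{n-1})$ sequences repeat a state. For the others, the large-$N$ form of Haar moments [15] gives $\prod_vN_v^{-m_v}[1+O(1/N)]$ for the $n$ cyclic shifts and $O(N^{-n-1})$ for all other rearrangements. Thus $\langle|\mathcal A_m|^2\rangle\to np_m$ for $Z=1$, which proves $\sum q_m=1$.

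Equation (17) therefore says that *the exact weight of an orbit family is its diagonal weight $np_m$ times the mean of $\Theta$ under $q_m$.*

Define $K_A^{\rm diag}$ by setting $\Theta=\kappa_e=1$. Let $M_*=\min M_e$ and $n\le M_*/2$. Each hook has $|\ln\Theta_M|\le m^2/M$, and $|\kappa_e-1|\le n/M_*$. All terms are nonnegative, so

$$
e^{-4n^2/M_*}K_A^{\rm diag}(n)\le K_A(n)\le e^{4n^2/M_*}K_A^{\rm diag}(n).\tag{18}
$$

This bound is uniform in the graph, the $\Gamma_e$ and the observable.

From now on the graph is connected and aperiodic and the $\Gamma_e$ are finite. Let $e^{-\Gamma}$ be the leading eigenvalue of the damped classical transition matrix. Conjugating with its eigenvector and rescaling gives the Markov chain of the surviving orbits, whose stationary edge frequencies we call $\mu_e$. Let $\alpha^{\rm cl}_\mu$ be the growth rate of the variance of $\sum_em_e\bar A_e$ in this chain. Perturbation theory for the leading eigenvalue gives

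$$
e^{\Gamma n}K_A^{\rm diag}(n)=n\bar A_\mu^2+\alpha_\mu,\qquad
\bar A_\mu=\sum_e\mu_e\bar A_e,\qquad\alpha_\mu=\alpha_\mu^{\rm cl}+\sum_e\mu_es_e^2,\tag{19}
$$

up to terms exponentially small in $n$.

For uniform damping $\mu=\pi$, and we drop the subscript. Inserting (19) into (3) and replacing the sum by an integral gives (1), with $(\Gamma,\varepsilon)=2\pi(\tilde\Gamma,\tilde\varepsilon)/N$.

For a local projector of rank $L$ on a fixed graph, $\bar A=L/N$ and $\alpha=L/N+O(L^2/N^2)$. The coefficient of the Lorentzian is then $1/L+O(1/N)$, as proposed in [4]. No smoothness assumption has been used.

## IV. The limit of long times

We keep the graph fixed and multiply all $M_e$ by a common factor that tends to infinity. Put $\|A\|^2=\operatorname{tr}A^2/N$. All errors below are uniform in $A$.

Both limits in this section use one Gaussian sum. Let $\mathbb L$ be the lattice of integer vectors $(x_e)$ that are conserved at every cell and have $\sum_ex_e=0$. Its rank is $r$. Prescribing the total of an integer vector and its net inflow at each cell selects a translate of $\mathbb L$. This translate is nonempty because the graph is connected and aperiodic. For a positive real flow $y$, and with $x_v=\sum_{e^-=v}x_e$, put

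$$
g_y(x)=\frac{\prod_v\sqrt{2\pi y_v}}{\prod_e\sqrt{2\pi y_e}}\exp\Big[-\sum_e\frac{x_e^2}{2y_e}+\sum_v\frac{x_v^2}{2y_v}\Big].\tag{20}
$$

Consider the chain with stationary flow $y$, normalized to $\sum y_e=n$. Stirling's formula turns its weights (16) into $D_y\,g_y(m-y)$ for $m-y=O(\sqrt n)$. By perturbation of the leading eigenvalue, the same weights have total mass tending to one and obey a central limit theorem. The limit of a Riemann sum does not depend on the position of the lattice. We conclude:

(G) *For large $y$, the weights $D_yg_y$ on a bounded translate of $\mathbb L$ approach a centered Gaussian probability distribution. Under it, $\sum x_e\bar A_e$ has variance $\sum y_e$ times the value of $\alpha^{\rm cl}$ for that chain.*

### Non-uniform damping

Fix the $\Gamma_e$, and let $n\to\infty$ with $n^2/N$ bounded. Then $\Theta$ is bounded, $\kappa_e\to1$, and

$$
\ln\Theta=\sum_e\frac{m_e(a_e-b_e)}{2M_e}-\sum_v\frac{m_v(a_v-b_v)}{2N_v}+O(n^3/N^2).
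$$

Flows with $m/n$ a fixed distance from $\mu$ have exponentially small relative weight. For the other flows we need the law of the $b_e$ under $q_m$.

Fix $\sum b_e=\eta n$ with $0<\eta<1$. For $b_e-\eta m_e=O(\sqrt n)$, and with $J=\sum j_v$, Stirling's formula gives

$$
q_m\simeq\frac{D_m}{n}\,\nu_m(j,j')\,\eta^J(1-\eta)^{r-J}\,g_{\eta(1-\eta)m}\big((b_e-\eta m_e)_e\big).
$$

By (G) and (10), these terms add up to $[1+o(1)]/n$ for each value of $\sum b_e$. Together they exhaust the total probability. So all $b_e/m_e$ converge to one variable $\eta$, uniform on $[0,1]$, and $\ln\Theta\simeq(1-2\eta)u$ with $u$ as below. Averaging over $\eta$ gives

$$
e^{\Gamma n}K_A(n)=\big(n\bar A_\mu^2+\alpha_\mu\big)\frac{\sinh u}{u}+o\big(n\bar A_\mu^2+\|A\|^2\big),\tag{21}
$$

$$
u=\frac{n^2}{2N}\Big(\sum_e\frac{\mu_e^2}{\pi_e}-\sum_v\frac{\mu_v^2}{\pi_v}\Big).
$$

By the Cauchy–Schwarz inequality at each cell, $u>0$ unless $\mu=\pi$. In that generic case the diagonal approximation fails at $n\sim\sqrt{T_H}$, and the exponent of $n$ in (18) cannot be lowered. This time scale is known from survival probabilities [16]. Equation (21) gives the crossover function for cross sections, with its parameter fixed by the classical measure $\mu$.

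### Isolated resonances

Now let $ZZ^\dagger$ equal $e^{-\gamma/N}(1-T_c)$ on finitely many fixed basis states $c$, the open channels, and $e^{-\gamma/N}$ on all other states. As in [1], $A$ vanishes on the channels. Put $\tau=n/N$. The uniform damping only contributes a factor $e^{-\gamma\tau}$, so we begin with $Z=1$.

**A uniform bound.** Set $a_e=b_e=0$ on empty edges, and put $n_a=\sum a_e$ and $n_b=\sum b_e$. We measure how far a configuration is from being uniform by

$$
\delta=\sqrt N\max_{e,e'}|z_e-z_{e'}|,\qquad z_e=\Big(\sqrt{a_e/M_e},\ \sqrt{b_e/M_e},\ \sqrt{1-b_e/M_e}\Big).
$$

Write $\lesssim$ for a bound up to a constant times fixed powers of $1+\tau$ and $1+\delta$. In this sense $a_e+1$, $b_e+1$ and $M_e-b_e$, and their sums at a cell, are comparable to $n_a+1$, $n_b+1$ and $N-n_b$. Moreover

$$
|a_e-\pi_en_a|\lesssim\ell_a,\qquad|b_e-\pi_en_b|\lesssim\ell_b,
$$

where $\ell_a^2=n_a+1$ and $\ell_b^2=(n_b+1)(N-n_b)/N$.

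Stirling's formula gives, within absolute constant factors,

$$
d_M(a|b)\asymp\frac{e^{MH(a/M,\,b/M)}}{a+b+1}\sqrt{\frac{(M+a)(M-b)}{(a+1)(b+1)}},\tag{22}
$$

where $H(\xi,\eta)=(1+\xi)\ln(1+\xi)-\xi\ln\xi-\eta\ln\eta-(1-\eta)\ln(1-\eta)$.

The arm and leg of $\lambda_v$ exceed the sums over the incoming edges by $\dim I_v-j_v$ and $j_v$. By (6), each extra box multiplies $d_{N_v}$ by a factor comparable to $N/(n_a+1)$ if it is in the arm, and to $(N-n_b)/(n_b+1)$ if it is in the leg.

After these boxes are removed, the exponentials in $w$ combine to $e^{-\Delta}$. Here $\Delta$ is the sum over cells of the gaps in Jensen's inequality for the concave function $H$. We have $-H_{\xi\xi}=1/[\xi(1+\xi)]$ and $-H_{\eta\eta}=1/[\eta(1-\eta)]$. Together with $x\ln(x/x')-x+x'\ge(\sqrt x-\sqrt{x'})^2$, this yields

$$
\Delta\ge\frac{c_0N}{1+\tau}\sum_e|z_e-z_{e^+}^{\rm in}|^2 ,
$$

where $c_0>0$ and $z_v^{\rm in}$ is formed from the sums entering $v$.

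The same argument applies to the outgoing edges, and $|z_v^{\rm in}-z_v^{\rm out}|=O(N^{-1/2})$. Since the graph is connected, one of the two gaps is at least $c_1\delta^2/(1+\tau)-O(1)$, with $c_1>0$. The factors $D_m$ and $\nu_m$ are bounded. Collecting the rest, with $r$ referring to the occupied graph, we get

$$
w\lesssim\frac{e^{-c_1\delta^2/(1+\tau)}}{(\ell_a\ell_b)^r}\Big[\frac{(n_a+1)(N-n_b)}{nN}\Big]^{r-J}\Big[\frac{n_b+1}n\Big]^J
\le\frac{e^{-c_1\delta^2/(1+\tau)}}{(\ell_a\ell_b)^r}.\tag{23}
$$

Fix the occupied graph, $j$, $j'$ and $n_b$. Then $(a_e)$ and $(b_e)$ each lie in a translate of a lattice of rank $r$. The number of configurations up to a given $\delta$ is therefore $\lesssim(\ell_a\ell_b)^r$. It follows that, at fixed $n_b$, every moment of $\delta$ under $w$ is bounded by a constant times a power of $1+\tau$.

The bracket in (15) is $\lesssim n^2\bar A^2+n\|A\|^2$, and $n_b$ takes at most $\min(n,N)$ values. Hence, for some constant $c_2$ and all $n$,

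$$
K_A(n)\le c_2(1+\tau)^{c_2}\big(N\bar A^2+\|A\|^2\big).\tag{24}
$$

The same estimates show that, at fixed $\tau>0$, large $\delta$ and the ends of the range of $n_b$ make an arbitrarily small contribution. By the termwise monotonicity noted after (14), all these bounds persist when the channels are opened.

**The limiting weights.** It remains to consider bounded $\delta$, with $\eta=n_b/N$ in a compact subset of $(0,\min(1,\tau))$ and $\xi=n_a/N\simeq\tau-\eta$. Stirling's formula with its exact constants gives

$$
w\simeq D_\pi^2\,\nu_\pi(j,j')\,\beta^J(1-\beta)^{r-J}\;g_{\xi(1+\xi)M}\big((a_e-\xi M_e)_e\big)\;g_{\eta(1-\eta)M}\big((b_e-\eta M_e)_e\big),
$$

where $\beta=\eta(1+\xi)/\tau$ and $1-\beta\simeq\xi(1-\eta)/\tau$.

By (G) and (10), the weights at fixed $n_b$ add up to $1+o(1)$. The two Gaussian variances add to

$$N\alpha^{\rm cl}[\xi(1+\xi)+\eta(1-\eta)]\simeq n\alpha^{\rm cl}(1+\xi-\eta).$$

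Also $\kappa_e\to1+\xi-\eta$. The classical and the sub-cell fluctuations thus carry the same factor, and the bracket in (15) averages to $n^2\bar A^2+n\alpha(1+\tau-2\eta)$.

**Open channels.** Let an edge with $M$ states contain $k$ channels. For $b\ge k$ the hook $(a|b)$ restricts to $GL(k)\times GL(M-k)$ as [13]

$$\bigoplus_{i,l}\mathrm{Sym}^i\otimes\Lambda^l\otimes(a-i|b-l).$$

By (6),

$$
\frac{d_{M-k}(a-i|b-l)}{d_M(a|b)}\to\Big(\frac{1-\eta}{1+\xi}\Big)^k\Big(\frac{\xi}{1+\xi}\Big)^i\Big(\frac{\eta}{1-\eta}\Big)^l ,
$$

and the left side is bounded uniformly by a geometric sequence in $i$.

The observable acts only on the last factor of the restriction. There $\sum m_e\bar A_e$ changes by $O((1+i)\|A\|)$, and the second term of the bracket by $O((1+i)\|A\|^2)$. Both changes are negligible. The damping acts only on the first two factors, and the sum of their characters multiplies the weight by

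$$
\Pi(\tau,\eta)=\prod_c\frac{1-T_c\eta}{1+T_c(\tau-\eta)} .
$$

Summing over $n_b$ we obtain, at fixed $\tau>0$,

$$
K_A(n)=e^{-\gamma\tau}\int_0^{\min(1,\tau)}\!\!d\eta\;\Pi(\tau,\eta)\Big[N\bar A^2+\alpha\,\frac{1+\tau-2\eta}{\tau}\Big]+o\big(N\bar A^2+\|A\|^2\big).\tag{25}
$$

For $\gamma>0$ the bound (24) allows us to insert this into (3). Without channels, and with $\gamma=2\pi\tilde\Gamma$, the result is

$$
C(\varepsilon)=\frac{N\alpha}{\pi}\frac{\tilde\Gamma}{\tilde\Gamma^2+\tilde\varepsilon^2}+\frac{N^2\bar A^2}{2\pi^2}\operatorname{Re}\frac{1-e^{-2\pi(\tilde\Gamma-i\tilde\varepsilon)}}{(\tilde\Gamma-i\tilde\varepsilon)^2}+o\big(N^2\bar A^2+N\|A\|^2\big).\tag{26}
$$

This extends (1) to every $\tilde\Gamma>0$. The Lorentzian keeps its classical weight even when the resonances are isolated. It exceeds the error term when $\alpha$ is of order $\|A\|^2$ and $N\bar A^2=O(\|A\|^2)$. This covers projectors of finite rank, and generic smooth observables of zero mean.

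For a projector of rank one, the substitution $\lambda=1-2\eta$, $\lambda_1=1+2(\tau-\eta)$ turns (25) and (3) at $\gamma=0$ into the unitary formula of Fyodorov and Alhassid, Eq. (6) of [1].

## V. Analytical tests on small networks

The following examples, all with $Z=1$, can be checked independently by hand.

**One cell.** With a single loop, $D_m=1$, $r=0$ and every hook has weight one. Then (13) gives $\langle|\operatorname{tr}U^n|^2\rangle=\min(n,N)$. For traceless $A$, Eq. (15) gives $K_A=\|A\|^2[N^2-\min(n,N)]/(N^2-1)$. This also follows from the invariance of the ensemble under conjugation.

**Two cells.** Join two cells by $M$ states in each direction, and give the first a loop of $L=N_1-M$ states. Take the flow that uses these three edges once each. It has $D_m=3/2$ and $G=\pm1$, so

$$
\langle|\mathcal A_m|^2\rangle=\frac94\,\frac{LM^2}{N_2}\Big[\frac2{N_1(N_1+1)}+\frac2{N_1(N_1-1)}\Big]=\frac{9LM^2}{N_2(N_1^2-1)} .
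$$

Direct averaging gives $9\langle g^2\rangle/(LN_2)$, where $g$ is the squared norm of an $L\times M$ block of $V_1$. The known value $\langle g^2\rangle=L^2M^2/(N_1^2-1)$ confirms the result.

**A triangle.** Take three cells and all six directed edges between them, with $M_e=m_e=1$. Now $D_m=9/4$. The diagonal entries of the $3\times3$ matrix $G$, and its principal $2\times2$ minors, are $\pm1/3$. Since $j=j'$, we find $\sum q_m=\frac38(1+\frac13+\frac13+1)=1$. With $d_2(1|0)=3$ and $d_2(0|1)=1$,

$$
\langle|\mathcal A_m|^2\rangle=\frac{81}{16}\Big(\frac1{27}+\frac1{27}+\frac19+1\Big)=6 .
$$

On the other hand, the family consists of three orbits, each reflected at one cell. Their sum has modulus $6(R_1T_2T_3+T_1R_2T_3+T_1T_2R_3)$, where the reflection probabilities $R_v=1-T_v$ are independent and uniform on $[0,1]$. The diagonal pairs contribute $4$ to the mean square and the off-diagonal pairs contribute $2$, in agreement.

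## VI. Final remarks

In a network of chaotic cells all off-diagonal pairs of orbits can be summed. The outcome keeps the structure found in [4], an average of squared sums of the observable over families of orbits, but with the exact positive weights (12). The semiclassical and the random matrix correlation functions are two limits of this one sum.

The calculation has three restrictions. It averages over the dynamics inside the cells, so it does not prove (1) for an individual deterministic map. It treats observables that do not connect different edges. It also relies on broken time reversal symmetry, since hooks no longer suffice in the orthogonal class.

The asymptotic formulas (21) and (25) hold for a fixed graph. The exact formula (14) has no such restriction. It applies equally to networks whose classical relaxation is as slow as the Heisenberg time, and to lattices with localized states. Evaluating it in those regimes is the natural next problem.
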